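\documentclass[12pt,reqno]{amsart}
\usepackage{amsthm,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}

\begin{document}

\def\R{\mathbb R}
\def\F{\mathcal F}
\def\A{\mathcal A}
\def\B{\mathcal B}
\def\M{\mathcal M}
\def\N{\mathcal N}
\def\P{\mathcal P}
\def\U{\mathcal U}
\def\T{\mathcal T}
\def\G{\mathcal G}
\def\E{\mathcal E}
\def\I{\mathcal I}
\def\S{\mathbf S}
\def\eps{\varepsilon}
\def\sh{\operatorname{sh}}
\def\ch{\operatorname{ch}}
\def\tr{\operatorname{tr}}
\def\Nor{\operatorname{Nor}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\op{\mathrm{op}}

\title[Pair excitations: the exact order of the error]{Pair excitations and the mean field approximation of interacting Bosons: the exact order of the error}
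\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $N$ Bosons in $\mathbb R^3$ with pair interaction $N^{3\beta-1}v(N^\beta x)$. Grillakis and Machedon proved that the coupled (Hartree--Fock--Bogoliubov) equations for the condensate $\phi$ and the pair excitation function $k$ approximate the exact evolution in Fock space with error $N^{-1/6}$, for $\frac13<\beta<\frac23$ and short times. Chong and Zhao reached all $\beta<1$, with error $N^{-(1-\beta)/2}$ and a constant which grows in time. We prove that for $0<\beta<1$ the error is $O(N^{-1/2}+N^{\beta-1})$, uniformly for all times. The initial pair excitation function only has to be square integrable, its norm may grow like a small power of $N$, and the only sign condition on the potential is $\int v\ge0$. We also prove a lower bound of the same order, which holds for $\beta=1$ as well. Thus the rate is optimal, and the approximation fails in the Gross--Pitaevskii scaling. The upper bound is based on Strichartz estimates without derivatives, and the lower bound on the statistics of the particle number.
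\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the Schr\"odinger equation for $N$ Bosons in $\R^3$,
\begin{align*}
&i\partial_t\psi_N=\Big(-\sum_{j=1}^N\Delta_{x_j}+\frac1N\sum_{i<j}v_N(x_i-x_j)\Big)\psi_N,\\
&v_N(x)=N^{3\beta}v(N^\beta x),\qquad 0<\beta\le1,
\end{align*}
for data in which almost all particles occupy the same state $\phi_0$. The interaction becomes more singular as $\beta$ increases, and $\beta=1$ is the Gross--Pitaevskii scaling. One would like to describe the solution in norm by a few functions of a few variables.

The Fock space approach to this question goes back to Hepp \cite{Hepp} and Ginibre and Velo \cite{GV1}, and was made quantitative by Rodnianski and Schlein \cite{RS}. Grillakis, Machedon and Margetis \cite{GMM} used two functions, the condensate $\phi(t,x)$ and the pair excitation function $k(t,x,y)$. Uncoupled equations for these suffice if $\beta<\frac13$, see \cite{GM1}. For larger $\beta$, Grillakis and Machedon \cite{GM2} proposed a coupled system. It is the pure state case of the Hartree--Fock--Bogoliubov (HFB) equations, derived independently in \cite{BBCFS}. In \cite{GM3}, which is our starting point, they proved that this system gives an error $O(N^{-1/6})$ for $\frac13<\beta<\frac23$, for short times and regular data.

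Estimates for the HFB system, uniform in $N$, were then obtained for all $\beta<1$ in \cite{GM4,CGMZ}. Chong and Zhao \cite{CZ} used them to prove a Fock space approximation for $0<\beta<1$ with error $C(t)N^{-(1-\beta)/2}$. To our knowledge this is the best published bound for the HFB approximation. Chong, Dong, Grillakis, Machedon and Zhao \cite{CDGMZ} proved global estimates for the system and stated the expectation that the exponential growth of $C(t)$ can be made polynomial. Huang \cite{Huang} extended their estimates to $\beta=1$ for small $v$.

Other approximations have also been studied. Boccato, Cenatiempo and Schlein \cite{BCS} and Brennecke, Nam, Napi\'orkowski and Schlein \cite{BNNS} treat $\beta<1$ by factoring out an explicit correlation structure and evolving the rest with a quadratic Hamiltonian. Caraci, Oldenburg and Schlein \cite{COS} do this for $\beta=1$, with error $C(t)N^{-1/8}$. These results assume bounds on the energy of the excitations. For bounds uniform in time in the mean field scaling, see Nam, Rademacher and Soffer \cite{NRS}.

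In this paper we find the true size of the error in the HFB approximation. For $0<\beta<1$ it is $N^{-1/2}+N^{\beta-1}$, with a constant independent of time, and the upper bound requires no regularity of $k$. For $\beta=1$ we show that the error does not tend to zero. Doubts about $\beta=1$ were expressed in \cite{GM3}, on the basis of results for the ground state energy. Physicists have also long known that the HFB approximation treats two-body scattering inconsistently, see Griffin \cite{Gr}. Our lower bound is a rigorous dynamical consequence of this inconsistency.

\section{Background and statement of the main results}

Let $\F$ be the symmetric Fock space over $L^2(\R^3)$, with vacuum $\Omega$ and with $[a_x,a_y^*]=\delta(x-y)$. Inner products are linear in the second argument. We write $d\Gamma(K)=\int K(x,y)a_x^*a_y\,dxdy$, $\N=d\Gamma(1)$ and $\Pi_n=1_{\{\N\le n\}}$. Throughout, $v$ is real and even, and
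\begin{equation*}
|v(x)|\le C(1+|x|)^{-5}.
\end{equation*}
We put $V=v_N/N$. The Fock Hamiltonian, called $-\mathcal H$ in \cite{GM3}, is
\begin{equation*}
H=d\Gamma(-\Delta)+\frac12\int V(x-y)a_x^*a_y^*a_ya_x\,dxdy.
\end{equation*}
For $\phi\in L^2(\R^3)$ and symmetric $k\in L^2(\R^6)$, let
\begin{align*}
\A(\phi)&=\int\big(\bar\phi(x)a_x-\phi(x)a_x^*\big)dx,\\
\B(k)&=\frac12\int\big(\bar k(x,y)a_xa_y-k(x,y)a_x^*a_y^*\big)dxdy.
\end{align*}
The two vectors to be compared are
\begin{align*}
\psi_{exact}(t)&=e^{-itH}e^{-\sqrt N\A(\phi_0)}e^{-\B(k_0)}\Omega,\\
\psi_{appr}(t)&=e^{-\sqrt N\A(\phi(t))}e^{-\B(k(t))}\Omega.
\end{align*}

We identify kernels with operators and denote composition by $\circ$. The symbol $VK$ stands for the pointwise product $V(x-y)K(x,y)$. With $\sh(k)=k+\frac1{3!}k\circ\bar k\circ k+\cdots$ and $\ch(k)=\delta+\frac1{2!}\bar k\circ k+\cdots$, set
\begin{equation*}
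\gamma=\sh(k)\circ\overline{\sh(k)},\qquad\alpha=\tfrac12\sh(2k).
\end{equation*}
For a trace class kernel $K$ with density $\rho_K(x)=K(x,x)$, let $J[K]$ be the sum of multiplication by $V*\rho_K$ and the operator with kernel $VK$. Define
\begin{equation*}
W=J[N\phi\otimes\bar\phi+\gamma],\qquad h=-\Delta+W,\qquad m=V(N\phi\otimes\phi+\alpha).
\end{equation*}
The coupled equations of \cite{GM2,GM3} are
\begin{subequations}\label{HFB}
\begin{align}
i\partial_t\phi&=-\Delta\phi+J[\gamma]\circ\phi+m\circ\bar\phi,\label{eqphi}\\
i\partial_t\gamma&=[h,\gamma]+m\circ\bar\alpha-\alpha\circ\bar m,\label{eqgamma}\\
i\partial_t\alpha&=h\circ\alpha+\alpha\circ\bar h+m+m\circ\bar\gamma+\gamma\circ m.\label{eqalpha}
\end{align}
\end{subequations}
In the notation of \cite{GM3}, $\Lambda=\phi\otimes\phi+\alpha/N$, $\bar\Gamma=\phi\otimes\bar\phi+\gamma/N$ and $m=v_N\Lambda$. For each $N$ and all $L^2$ data there is a unique global solution (Proposition \ref{exist}). From now on $\phi,k$ denote the solution with data $\phi_0,k_0$.

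The main theorem of \cite{GM3} states that $\|\psi_{exact}-e^{i\chi}\psi_{appr}\|_\F\le CN^{-1/6}$ on a short time interval, for a suitable phase $\chi$. It assumes $\frac13<\beta<\frac23$, a non-negative Schwartz potential, and uniform bounds on several space and time derivatives of the data. These bounds imply \eqref{data} below with $\sigma=2$, $\mu=0$. Our first result is the following.

\begin{theorem}\label{upper}
Let $0<\beta<1$, $\int v\ge0$, $\sigma>1$ and $0\le\mu<\min\{\frac13,\frac{1-\beta}2\}$. Suppose that the data, which may depend on $N$, satisfy
\begin{equation}\label{data}
\|\phi_0\|_{H^\sigma}\le C_0,\qquad M:=1+\|\sh(k_0)\|^2_{L^2}\le C_0N^\mu.
\end{equation}
Then there is a real function $\chi(t)$ such that
\begin{equation*}
\sup_{t\in\R}\big\|\psi_{exact}(t)-e^{i\chi(t)}\psi_{appr}(t)\big\|_\F\le C\rho,\qquad\rho:=\frac{M^{3/2}}{N^{1/2}}+\frac{M^2}{N^{1-\beta}}.
\end{equation*}
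The constant $C$ depends only on $v,\beta,\sigma,\mu,C_0$.
\end{theorem}

This is the case $n=0$ of an estimate in operator norm. Let $\U_2(t)$ be the propagator, with $\U_2(0)=1$, of
\begin{equation*}
H_2(t)=d\Gamma(h)+\frac12\int\big(m(x,y)a_x^*a_y^*+\bar m(x,y)a_xa_y\big)dxdy.
\end{equation*}

\begin{theorem}\label{upperop}
Under the hypotheses of Theorem \ref{upper} there is a real function $\chi(t)$ such that, for every $n\ge0$ and $t\in\R$,
\begin{equation*}
\Big\|\Big(e^{-itH}e^{-\sqrt N\A(\phi_0)}-e^{i\chi(t)}e^{-\sqrt N\A(\phi(t))}\U_2(t)\Big)e^{-\B(k_0)}\Pi_n\Big\|_\op\le C_n\rho,
\end{equation*}
where $C_n$ depends only on $n,v,\beta,\sigma,\mu,C_0$.
\end{theorem}

The next theorem shows that neither the powers of $N$ nor the restriction $\beta<1$ can be improved.

\begin{theorem}\label{lower}
Let $0<\beta\le1$ and $\int v>0$. If $\beta=1$, assume also that $v\ge0$. Fix $\sigma>1$ and $\phi_0\in H^\sigma$, $\phi_0\ne0$. There are $c,T_0>0$ with the following property. For every $T\in(0,T_0]$ there is $N_T$ such that, for all $N\ge N_T$ and all symmetric $k_0$ with $\|k_0\|_{L^2}\le T^2$,
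\begin{equation*}
\inf_{\chi\in\R}\big\|\psi_{exact}(T)-e^{i\chi}\psi_{appr}(T)\big\|_\F\ge cT^2\Big(\frac1{N^{1/2}}+\frac1{N^{1-\beta}}\Big).
\end{equation*}
\end{theorem}

\begin{remark}
Take $v\ge0$ with $\int v>0$, a fixed $\phi_0\neq0$, and the coherent state $k_0=0$. Then, for all $0<\beta\le1$ and large $N$,
\begin{equation*}
cN^{-\min\{\frac12,1-\beta\}}\le\sup_t\inf_\chi\|\psi_{exact}(t)-e^{i\chi}\psi_{appr}(t)\|_\F\le CN^{-\min\{\frac12,1-\beta\}}.
\end{equation*}
(For $\beta=1$ the upper bound is trivial.) The exponent is larger than that of \cite{CZ} for every $0<\beta<1$, and twice as large if $\beta\ge\frac12$.
\end{remark}

\begin{remark}
In Theorems \ref{upper} and \ref{upperop} the excitations may have infinite energy, and no correlation structure is imposed on them. The number $M-1$ is the expected number of particles in $e^{-\B(k_0)}\Omega$. We do not claim that the powers of $M$ are optimal.
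\end{remark}

\begin{remark}
The failure at $\beta=1$ is not caused by missing short range correlations in the data. Any kernel bounded by $C|\phi_0(x)\phi_0(y)|/|x-y|$ and supported in $|x-y|\le\ell$ has norm $O(\ell^{1/2})$. Hence Theorem \ref{lower} covers the usual correlated data, if $\ell$ is a small constant. There is no conflict with \cite{COS}, where different effective equations are used.
\end{remark}

\section{Guide to the proof}

We describe the argument informally. Put
\begin{equation*}
\eps=N^{\beta-1}.
\end{equation*}
As in \cite{GM3}, we remove the Weyl and Bogoliubov transformations from the exact solution. What remains is an equation
\begin{equation*}
i\partial_t\Psi=\big(d\Gamma(h)+\P\big)\Psi
\end{equation*}
in which $\P$ is a normal ordered polynomial with terms of degree three and four. The idea of iterating this equation in Strichartz spaces, slot by slot, is taken from \cite{GM3}. In those spaces the quartic part of $\P$ has size $\eps$ and the cubic part has size $\eps^{1/2}$, which is the rate obtained in \cite{CZ}. To do better we only need to improve the first iterate, and only in $L^\infty L^2$. Its worst forcing term is
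\begin{equation*}
N^{-1/2}v_N(x_1-x_2)\phi(x_2)\sh(k)(x_1,x_3).
\end{equation*}
Lemma \ref{trace} estimates its contribution using only $\|v_N\|_{L^1}$, so the factor $N^{-1/2}$ is kept.

This scheme needs Strichartz bounds for the pair excitations, but no bounds on their derivatives. To obtain them we write $\phi=u+N^{-1/2}\eta$, where $u$ solves a Hartree equation corrected for two-body scattering. We also subtract from the pair excitations the explicit part $s_*$ produced directly by $u$. The equations for the remainders close in $L^2$ (Section \ref{secps}).

Uniformity in time causes one more difficulty, since the remainder of a finite iteration is not known to lie in $L^1(\R;\F)$. We prove instead a global Strichartz bound for the first $n$ slots of the exact solution. At first this bound loses a fixed power of $N$. Iteration then removes the loss (Section \ref{secerror}).

The lower bound needs no analysis of the many-body evolution. That evolution preserves the whole probability distribution of $\N$, whereas \eqref{HFB} preserves its mean. In Section \ref{seclower} we show that \eqref{HFB} changes the variance of $\N/\sqrt N$ by an amount of order $\eps$. When $\eps$ is small, it also changes the third cumulant by an amount of order $N^{-1/2}$.

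\smallskip\noindent
\emph{Conventions.} In the rest of the paper either $0<\beta<1$ and $\int v\ge0$, or $\beta=1$ and $v\ge0$. We may assume $1<\sigma\le2$. We may also assume that $N$ is large, because the errors never exceed $2$. Implicit constants depend on $v,\beta,\sigma,\mu,C_0$ and on the number of Fock space slots involved. They do not depend on $N$, $M$ or the time interval.

\section{The equations for $p$ and $s$}

We use a Bogoliubov transformation which differs from $e^{-\B(k)}$ by a number preserving factor, because its coefficients satisfy simpler equations. Let $\U_h(t)$ be the propagator of $d\Gamma(h(t))$, and put
\begin{equation*}
\T(t)=\U_2(t)e^{-\B(k_0)}\U_h(t)^*,\qquad\M(t)=e^{-\sqrt N\A(\phi(t))}\T(t).
\end{equation*}
We write $\S=i\partial_t+\Delta$, where $\Delta$ acts in all space variables, and $\S_\pm=i\partial_t+\Delta_x-\Delta_y$. Evolution equations are understood in Duhamel form.

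\begin{proposition}\label{exist}
For $\phi_0\in L^2$ and symmetric $k_0\in L^2$, the system \eqref{HFB} has a unique global solution with $\phi,\alpha$ continuous in $L^2$ and $\gamma$ continuous in trace norm. It corresponds to a unique $k(t)$, and $\M(t)\Omega$ equals $\psi_{appr}(t)$ up to a phase. The quantity $N\|\phi\|_{L^2}^2+\tr\gamma$ is conserved. Moreover,
\begin{equation}\label{bx}
b_x:=\T^*a_x\T=a_x+\int\big(p(x,y)a_y+s(x,y)a_y^*\big)dy,
\end{equation}
where $p,s$ are $L^2$ kernels with $p(0)=\overline{\ch(k_0)}-\delta$, $s(0)=\sh(k_0)$, and
\begin{align}
&\S_\pm p=[W,p]+m\circ\bar s,\label{eqp}\\
&\S s=m+\mathcal R,\qquad\mathcal R:=W\circ s+s\circ\overline W+m\circ\bar p,\label{eqs}\\
&\gamma=s\circ s^*,\qquad\alpha=s+s\circ p^T.\label{ga}
\end{align}
\end{proposition}

\begin{proof}
For fixed $N$ the potential is bounded. The non-linear terms of \eqref{HFB} are therefore bounded polynomials in the stated norms, and Picard iteration gives a unique local solution with $\gamma^*=\gamma$, $\alpha^T=\alpha$. From the equations,
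\begin{equation}\label{mass}
N\frac d{dt}\|\phi\|_{L^2}^2=2N\Im\big\langle\phi,(V\alpha)\circ\bar\phi\big\rangle=-\frac d{dt}\tr\gamma.
\end{equation}
The operator $W$ is continuous in operator norm and $m$ is continuous in $L^2$. By the standard theory of quadratic Hamiltonians (see \cite{GV1}), $\U_2$ exists, is a Bogoliubov transformation, and preserves the domain of each power of $\N$. We have
\begin{equation}\label{eqT}
i\partial_t\T=H_2\T-\T d\Gamma(h).
\end{equation}
Hence $b=c\circ a+s\circ a^*$, where
\begin{equation*}
i\partial_tc=[h,c]+m\circ\bar s,\qquad i\partial_ts=h\circ s+s\circ\bar h+m\circ\bar c.
\end{equation*}
With $c=\delta+p$ these are \eqref{eqp} and \eqref{eqs}. The commutation relations give $c\circ c^*=1+s\circ s^*$ and $c\circ s^T=s\circ c^T$. Differentiating, we see that $(s\circ s^*,s\circ c^T)$ solves \eqref{eqgamma}, \eqref{eqalpha}, regarded as linear equations with $h,m$ given. This proves \eqref{ga}. In particular $\gamma\ge0$ and $\|\alpha\|_{L^2}^2=\tr(\gamma+\gamma^2)$, so \eqref{mass} shows that the solution is global.

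Finally, the image of $\Omega$ under a Bogoliubov transformation is a multiple of $e^{-\B(k)}\Omega$ for some symmetric $k\in L^2$. This $k$ is determined by $\frac12\sh(2k)=\langle\Omega,b_xb_y\Omega\rangle=\alpha$.
\end{proof}

Since $\cosh r-1\le\sinh r$ for $r\ge0$, we have $\|p(0)\|_{L^2}\le\|s(0)\|_{L^2}\le M^{1/2}$.

\section{Estimates}

Consider functions of $t\in I$ and $x_1,\dots,x_n\in\R^3$. Let $\ell$ be one of the variables $x_i$ or $x_i-x_j$. We complete $\ell$ to a linear coordinate system, and write $L^r_\ell L^2$ for $L^r$ in $\ell$ with values in $L^2$ of the other coordinates. In space-time norms, the time norm is written first and is the outermost one.

\begin{definition}
We set
\begin{equation*}
S=L^\infty L^2\cap\bigcap_\ell L^2L^6_\ell L^2,\qquad S'=L^1L^2+\sum_\ell L^2L^{6/5}_\ell L^2,
\end{equation*}
so that $S$ is the dual of $S'$. If $n=0$, then $S=L^\infty$ and $S'=L^1$. For Fock vectors with finitely many non-zero slots we add the norms of the slots. For a function $F$ whose first space variable is $x$, we put
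\begin{equation*}
F^\sharp(t,x)=\|F(t,x,\cdot)\|_{L^2},\qquad\|F\|_Z=\|F^\sharp\|_{L^\infty L^2}+\|F^\sharp\|_{L^2L^6}.
\end{equation*}
If there are no other space variables, $F^\sharp=|F|$.
\end{definition}

We need the inhomogeneous estimate at the double endpoint, with different variables $\ell$ on the two sides. Estimates in mixed coordinates of this kind appear in \cite{CGMZ}; see also \cite{Hong}. For orthogonal variables we adapt an argument of Iorio and O'Carroll \cite{IO}.

\begin{lemma}\label{strich}
For $t_0\in I$,
\begin{align}
\|F\|_S&\lesssim\|F(t_0)\|_{L^2}+\|\S F\|_{S'},\label{str1}\\
\|F\|_Z&\lesssim\|F(t_0)\|_{L^2}+\|\S_\pm F\|_{L^1L^2}.\label{str2}
\end{align}
If the coefficient vectors of $\ell$ and $\ell'$ in $\R^n$ are not orthogonal, then
\begin{equation}\label{disp}
\|e^{it\Delta}f\|_{L^\infty_\ell L^2}\lesssim|t|^{-3/2}\|f\|_{L^1_{\ell'}L^2}.
\end{equation}
\end{lemma}

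\begin{proof}
Let $e,e'\in\R^n$ be the normalized coefficient vectors. Restrict the kernel $(4\pi it)^{-3n/2}e^{i|\mathbf x-\mathbf x'|^2/4t}$ to fixed values of $\ell(\mathbf x)$ and $\ell'(\mathbf x')$. Up to unimodular factors on the left and right, it becomes $(4\pi|t|)^{-3n/2}e^{-i\mathbf y\cdot\mathbf y'/2t}$, with $\mathbf y\in e^\perp\otimes\R^3$ and $\mathbf y'\in e'^\perp\otimes\R^3$. The pairing of $e^\perp$ with $e'^\perp$ has determinant $\pm e\cdot e'$. By Plancherel's theorem, the restricted kernel has $L^2$ operator norm $(4\pi|t||e\cdot e'|)^{-3/2}$. This proves \eqref{disp}.

We use the theorem of Keel and Tao \cite[Theorem 10.1]{KT} in the following form. Let $U(t)$ be uniformly bounded from a Hilbert space to $L^2(\R^3;\mathfrak H)$, where $\mathfrak H$ is a Hilbert space. Suppose $\|U(t)U(t')^*\|_{L^1\to L^\infty}\lesssim|t-t'|^{-3/2}$. Then $U$ is bounded into $L^2L^6$, and $F\mapsto\int_{t'<t}U(t)U(t')^*F(t')dt'$ is bounded from $L^2L^{6/5}$ to $L^2L^6$.

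Take for $U(t)f$ two copies of $e^{it\Delta}f$, one regarded as a function of $\ell$ and the other as a function of $\ell'$. By \eqref{disp} we obtain the homogeneous estimates, and the estimate from $L^2L^{6/5}_{\ell'}L^2$ to $L^2L^6_\ell L^2$ whenever $e\cdot e'\ne0$. The estimates involving $L^1L^2$ or $L^\infty L^2$ follow by Minkowski's inequality and duality. So does \eqref{str2}, because the flow in $y$ is unitary.

If $e\cdot e'=0$, choose orthogonal coordinates $(x,y,\mathbf z)$ with $x,y$ proportional to $\ell,\ell'$. Let $F\in L^2L^{6/5}_yL^2$ and $F'\in L^2L^{6/5}_xL^2$. Factor $F=a(t,y)F_1$ and $F'=a'(t,x)F_1'$, where $a,a'$ have norm at most one in $L^\infty L^3$, and the space-time $L^2$ norms of $F_1,F_1'$ equal the given norms of $F,F'$. Operators in $x$ commute with operators in $y$, so
\begin{multline*}
\big|\langle F'(t),e^{i(t-t')\Delta}F(t')\rangle\big|\\
\le\|e^{-i(t-t')\Delta_y}F_1'(t)\|_{L^6_yL^2}\,\|e^{i(t-t')\Delta_x}F_1(t')\|_{L^6_xL^2}.
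\end{multline*}
Apply Cauchy--Schwarz in $(t,t')$. In the first factor integrate in $t'$ first, and in the second integrate in $t$ first. The homogeneous estimate gives the bound $C\|F_1'\|_{L^2}\|F_1\|_{L^2}$, which completes the proof of \eqref{str1}.
\end{proof}

By scaling,
\begin{equation*}
\|V\|_{L^1}\lesssim N^{-1},\qquad\|V\|_{L^{3/2}}\lesssim\eps,\qquad\|V\|_{L^\infty}\lesssim N^2.
\end{equation*}
For a function $K$ of $t,x,y$, and possibly of further variables, let $\|K\|_V$ be the $L^2$ norm of $|V(x-y)|^{1/2}K$ in all variables. H\"older's inequality in $x-y$ gives
\begin{equation}\label{holder}
\|K\|_V\lesssim\eps^{1/2}\|K\|_{L^2L^6_{x-y}L^2},\qquad\|VK\|_{L^2L^{6/5}_{x-y}L^2}\lesssim\eps^{1/2}\|K\|_V.
\end{equation}

\begin{lemma}\label{strichV}
If $(\S-V(x-y))F=F_1+VF_2$ in $6+1$ dimensions, then
\begin{equation*}
\|F\|_S\lesssim\|F(t_0)\|_{L^2}+\|F_1\|_{L^1L^2}+\eps^{1/2}\|F_2\|_V.
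\end{equation*}
\end{lemma}

\begin{proof}
If $\beta<1$, use \eqref{str1} and \eqref{holder}, and absorb $\|VF\|_{S'}\lesssim\eps\|F\|_S$.

Let $\beta=1$. Goldberg and Schlag \cite{GS} proved the $L^1\to L^\infty$ bound $C|t|^{-3/2}$ for the absolutely continuous part of a Schr\"odinger evolution on $\R^3$. Their hypotheses are that the potential is $O((1+|x|)^{-a})$ for some $a>3$, and that zero is neither an eigenvalue nor a resonance. These hold for $-2\Delta+v$ with $v\ge0$, whose spectrum is purely absolutely continuous. By scaling, the bound holds for $-2\Delta+V$ with the same constant. The center of mass evolves unitarily, so the Keel--Tao theorem bounds $F$ in $L^2L^6_{x-y}L^2$. This controls $VF$ in $S'$, and \eqref{str1} applies.
\end{proof}

The non-linear terms will be measured with
\begin{equation}\label{bracket}
\begin{split}
[F]_V&:=\big\||V|*(F^\sharp)^2\big\|_{L^1L^\infty}^{1/2}\\
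&\lesssim\min\big\{N^{-1/2}\|F^\sharp\|_{L^2L^\infty},\ \eps^{1/2}\|F\|_Z\big\}.
\end{split}
\end{equation}

\begin{lemma}\label{prod}
We have
\begin{equation*}
\|F_1^\sharp\otimes F_2^\sharp\|_V\le[F_1]_V\|F_2\|_{L^\infty L^2},\qquad\|(VK)\circ F\|_{L^1L^2}\le\|K\|_V[F]_V.
\end{equation*}
If $|K(t,x,y)|\le F(t,x)F(t,y)$ and $|\rho_K|\le F^2$, then
\begin{equation*}
\|J[K]\|_{L^1\op}\le2[F]_V^2,\qquad\|J[K]\circ F_1\|_{L^1L^2}\le2[F]_V[F_1]_V\|F\|_{L^\infty L^2}.
\end{equation*}
\end{lemma}

\begin{proof}
The first inequality is immediate. The second is the Cauchy--Schwarz inequality for the measure $|V(x-y)|dy$. Both have fixed time versions. The last two inequalities follow by applying these to
\begin{equation*}
(J[K]\circ F_1)^\sharp(x)\le\int|V(x-y)|\big(F_1^\sharp(x)F(y)+F(x)F_1^\sharp(y)\big)F(y)dy.\qedhere
\end{equation*}
\end{proof}

The next lemma is responsible for the rate $N^{-1/2}$. Its second part is proved by the Cauchy--Schwarz method of Klainerman and Machedon \cite{KM}.

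\begin{lemma}\label{trace}
For a bounded interval $I$ and functions $u(t,x)$, $F(t,x,\mathbf y)$ defined for all $t$, let
\begin{equation*}
\I(u,F)=\int_Ie^{-it\Delta}\big\{v_N(x_1-x_2)u(t,x_2)F(t,x_1,\mathbf y)\big\}dt.
\end{equation*}
Then, uniformly in $I$ and $N$,
\begin{align}
\|\I(u,F)\|_{L^2}&\lesssim\sup_z\|u(t,x-z)F(t,x,\mathbf y)\|_{H^{1/4}_tL^2},\label{tr1}\\
\|\I(u,F)\|_{L^2}&\lesssim\big(\|u(0)\|_{H^\sigma}+\|\S u\|_{L^1H^\sigma}\big)\big(\|F(0)\|_{L^2}+\|\S F\|_{L^1L^2}\big).\label{tr2}
\end{align}
\end{lemma}

\begin{proof}
Use the coordinates $z=x_1-x_2$, $X=\frac12(x_1+x_2)$ and $\mathbf y$, with dual variables $\zeta,\xi,\xi'$. Put $F_z=u(t,X-\frac z2)F(t,X+\frac z2,\mathbf y)$ and $\omega=\frac12|\xi|^2+|\xi'|^2$. The Fourier transform of $\I$ is a multiple of
\begin{equation*}
\int v_N(z)e^{-iz\cdot\zeta}\int_Ie^{it(2|\zeta|^2+\omega)}\widehat{F_z}(t,\xi,\xi')\,dt\,dz.
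\end{equation*}
Minkowski's inequality in $z$ and polar coordinates in $\zeta$ give
\begin{equation}\label{tr3}
\|\I\|_{L^2}^2\lesssim\sup_z\int\!\!\int_0^\infty\lambda^{1/2}\Big|\int_Ie^{it(\lambda+\omega)}\widehat{F_z}\,dt\Big|^2d\lambda\,d\xi d\xi'.
\end{equation}
By Hardy's inequality, multiplication by $1_I$ is bounded on $\dot H^{1/4}(\R)$, uniformly in $I$. Since $\lambda\le\lambda+\omega$, we obtain \eqref{tr1}.

For \eqref{tr2}, Duhamel's formula writes $u$ and $F$ as superpositions of free waves, possibly cut off to half lines in time. The cut-offs only change $I$. So we may assume that $u,F$ are free waves, with data $u_0,F_0$. Then $F_z$ is in space-time $L^2$ by the Strichartz estimates, and \eqref{tr3} is bounded by $C\sup_z\|e^{it\omega}\widehat{F_z}\|^2_{\dot H^{1/4}_tL^2}$. We have
\begin{equation*}
e^{it\omega}\widehat{F_z}=C\int e^{-2it|\zeta|^2+iz\cdot\zeta}\,\hat u_0(\tfrac\xi2-\zeta)\hat F_0(\tfrac\xi2+\zeta,\xi')d\zeta.
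\end{equation*}
By Plancherel's theorem in $t$, the square of the last norm is at most
\begin{equation*}
C\int\!\!\int_0^\infty\Big(\int_{|\zeta|=r}\big|\hat u_0(\tfrac\xi2-\zeta)\hat F_0(\tfrac\xi2+\zeta,\xi')\big|dS(\zeta)\Big)^2dr\,d\xi d\xi'.
\end{equation*}
The part of any sphere inside a ball of radius $R$ has area $O(R^2)$. Since $2\sigma>2$, it follows that $\int_{|\zeta|=r}(1+|\frac\xi2-\zeta|)^{-2\sigma}dS\lesssim1$ for all $\xi,r$. Cauchy--Schwarz on the sphere now gives the bound $C\|u_0\|_{H^\sigma}^2\|F_0\|_{L^2}^2$.
\end{proof}

\section{The non-linear equation for the leading term}

Let $f$ be the bounded solution of the zero energy scattering equation
\begin{equation}\label{scat}
f(x)=1-\int\frac{V(y)f(y)}{8\pi|x-y|}dy,
\end{equation}
and put $w=v_Nf$ and $g_N=\int w$.

If $\beta<1$, then $f$ is given by a Neumann series, because $\int|V(y)||x-y|^{-1}dy\lesssim\eps$. In this case
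\begin{equation*}
\int v-g_N=\eps\iint\frac{v(x)v(y)}{8\pi|x-y|}dxdy+O(\eps^2).
\end{equation*}
If $\beta=1$, let $K=v^{1/2}(-2\Delta)^{-1}v^{1/2}\ge0$. Then $f(x)=f_1(Nx)$, where $f_1=1-(-2\Delta)^{-1}v^{1/2}(1+K)^{-1}v^{1/2}$. Here $g_N=\langle v^{1/2},(1+K)^{-1}v^{1/2}\rangle$ does not depend on $N$, and it lies strictly between $0$ and $\int v$ unless $v=0$.

In both cases $w$ is real and even, $|w-v_N|\lesssim\eps|v_N|$, and $g_N$ has a limit $g\ge0$. Moreover,
\begin{equation}\label{gap}
\text{if }\int v>0,\quad\text{then}\quad g_N\gtrsim1\quad\text{and}\quad\int v-g_N\gtrsim\eps.
\end{equation}

Let $u$ be the solution of
\begin{equation}\label{hartree}
\S u=(w*|u|^2)u,\qquad u(0)=\phi_0.
\end{equation}
We write $d_\tau F(t)=F(t+\tau)-F(t)$.

\begin{proposition}\label{propu}
On the whole time axis,
\begin{align}
&\|u\|_{L^\infty H^\sigma}+\|u\|_{L^2L^\infty}+\|u\|_{L^4L^\infty}+\|\S u\|_{L^1H^\sigma}\lesssim1,\label{u1}\\
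&\|d_\tau u\|_{L^\infty H^r}\lesssim|\tau|^{(\sigma-r)/2}\qquad(0\le r\le\sigma).\label{u2}
\end{align}
\end{proposition}

\begin{proof}
Let $Z^1=L^\infty H^1\cap L^2W^{1,6}$. By the Sobolev and Gagliardo--Nirenberg inequalities, $Z^1\subset L^2L^\infty\cap L^4L^\infty$. We compare $u$ with the solution of $\S u_\infty=g|u_\infty|^2u_\infty$, $u_\infty(0)=\phi_0$. Since $g\ge0$, this solution is global, and $\|u_\infty\|_{Z^1(\R)}$ is bounded in terms of $g$ and $\|\phi_0\|_{H^1}$. See \cite{GV2,CKSTT} and \cite[Section 3.6]{Tao}.

For $r\ge0$ and a finite measure $\varpi$, the product rule gives
\begin{equation}\label{tame}
\big\|\big(\varpi*(F_1F_2)\big)F_3\big\|_{H^r}\lesssim\|\varpi\|\sum\|F_i\|_{H^r}\|F_j\|_{L^\infty}\|F_l\|_{L^\infty},
\end{equation}
where the sum is over permutations $(i,j,l)$ of $(1,2,3)$. By Gronwall's inequality, $u_\infty$ is bounded in $L^\infty H^\sigma$ and $\S u_\infty$ in $L^1H^\sigma$. The Strichartz estimates then give $\|u_\infty(t,x-z)-u_\infty(t,x)\|_{Z^1}\lesssim|z|^{\sigma-1}$. Consequently
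\begin{equation*}
\big\|(w*|u_\infty|^2-g|u_\infty|^2)u_\infty\big\|_{L^1H^1}\lesssim|g_N-g|+\int|w(z)||z|^{\sigma-1}dz=o(1)
\end{equation*}
as $N\to\infty$.

Divide $\R$ into a bounded number of intervals on which $\|u_\infty\|_{L^2L^\infty}\le\theta$. On such an interval, with initial point $t_0$, the quantity $Y=\|u-u_\infty\|_{Z^1}$ satisfies
\begin{equation*}
Y\lesssim\|(u-u_\infty)(t_0)\|_{H^1}+o(1)+\theta Y+Y^2+Y^3,
\end{equation*}
by \eqref{tame}. Fix $\theta$ small. A continuity argument and induction over the intervals give $\|u-u_\infty\|_{Z^1(\R)}=o(1)$. Now \eqref{tame} and Gronwall's inequality give \eqref{u1}.

Since $\|\S u\|_{L^\infty L^2}\lesssim\|u\|_{L^\infty L^6}^3\lesssim1$, Duhamel's formula gives \eqref{u2} for $r=0$. The other cases follow by interpolation.
\end{proof}

Next we construct the pairs produced by $u$. Let $\vartheta(t)=\vartheta_0(t/T)$, where $0<T\le1$ and $\vartheta_0\in C_0^\infty$ is a fixed function equal to one on $[0,1]$. We also allow $\vartheta\equiv1$, and then set $T=1$ in the estimates. The cut-off is needed only for Theorem \ref{lower}. Define
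\begin{equation*}
m_*=w(x-y)u(x)u(y),\qquad s_*(t)=-i\int_{-\infty}^te^{i(t-t')\Delta}(\vartheta m_*)(t')dt'.
\end{equation*}
The integral converges in $L^2$ by \eqref{str1}, since $m_*\in L^2L^{6/5}_{x-y}L^2$. Estimates close to the first one below can be found in \cite{CDGMZ,Huang}.

\begin{lemma}\label{sstar}
We have $\|s_*\|_Z\lesssim T^{1/4}$, and
\begin{equation}\label{rstar}
s_*=N\big(f(x-y)-1\big)\vartheta\,u\otimes u+r_*,\qquad\|r_*\|_V\lesssim N^{-1/2}.
\end{equation}
If $\vartheta\equiv1$, then also $\|d_\tau s_*\|_Z\lesssim|\tau|^{\sigma/2-1/4}$.
\end{lemma}

\begin{proof}
In the coordinates $z=x-y$, $X=\frac12(x+y)$ we have $\S=i\partial_t+\frac12\Delta_X+2\Delta_z$. Let $U_z(t,X)=\vartheta(t)u(t,X+\frac z2)u(t,X-\frac z2)$. Proposition \ref{propu} gives the following bounds in $L^2(dt\,dX)$:
\begin{gather*}
\|U_z\|\lesssim T^{1/2},\qquad\big\||\nabla_X|^\sigma U_z\big\|\lesssim1,\\
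\|d_\tau U_z\|\lesssim T^{(1-\sigma)/2}|\tau|^{\sigma/2},\qquad\|U_z-U_{z'}\|\lesssim|z-z'|.
\end{gather*}
Let $(\lambda,\xi)$ be dual to $(t,X)$. Decompose $U=\sum U^L$, $L=1,2,4,\dots$, where $U^L$ has frequencies $1+|\lambda|^{1/2}+|\xi|\sim L$. Then
\begin{equation*}
a_L:=\sup_z\|U^L_z\|\lesssim T^{1/2}\min\{1,(LT^{1/2})^{-\sigma}\},
\end{equation*}
and therefore
\begin{equation}\label{sums}
\sum L^{1/2}a_L\lesssim T^{1/4},\qquad\sum La_L\lesssim1.
\end{equation}

Put $F_L=-(L^2-2\Delta_z)^{-1}(wU^L)$. The kernel of this resolvent has $L^2$ norm $CL^{-1/2}$ and $L^{6/5}$ norm $CL^{-3/2}$. By Bernstein's inequality, $U^L_z$ is $O(La_L)$ in $L^\infty_tL^2_X$ and in $L^2_tL^6_X$. Since $\|w\|_{L^1}\lesssim1$, Minkowski's inequality gives $\|F_L\|_Z\lesssim L^{1/2}a_L$. Also,
\begin{equation*}
\S F_L-wU^L=(L^2+i\partial_t+\tfrac12\Delta_X)F_L,
\end{equation*}
and the right side is $O(L^2L^{-3/2}a_L)$ in $L^2L^{6/5}_zL^2$. Finally $F_L\in H^1_tL^2$, so $F_L(t)\to0$ as $t\to-\infty$. By \eqref{str1}, the contribution of $U^L$ to $s_*$ has $Z$ norm $O(L^{1/2}a_L)$. Summing proves the first claim. The operator $d_\tau$ commutes with this construction, and it multiplies $a_L$ by at most $C\min\{1,|\tau|L^2\}$. Summing again proves the last claim.

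For \eqref{rstar}, take the Fourier transform in $(t,X)$:
\begin{equation*}
\hat s_*(z)=-\int\frac{e^{i\kappa|z-z'|}}{8\pi|z-z'|}w(z')\hat U_{z'}dz',\qquad\Im\kappa\ge0,\quad|\kappa|\lesssim1+|\lambda|^{1/2}+|\xi|.
\end{equation*}
To justify this, insert a factor $e^{-a(t-t')}$ in the definition of $s_*$, and let $a\downarrow0$ at the end. By \eqref{scat},
\begin{equation*}
\hat r_*(z)=-\int\frac{(e^{i\kappa|z-z'|}-1)\hat U_{z'}+(\hat U_{z'}-\hat U_z)}{8\pi|z-z'|}w(z')dz'.
\end{equation*}
Now use $|e^{i\kappa r}-1|\le|\kappa|r$, the second sum in \eqref{sums}, and the Lipschitz bound in $z$. We get $\|r_*(z)\|_{L^2(dt\,dX)}\lesssim1$ uniformly in $z$. Since $\|V\|_{L^1}\lesssim N^{-1}$, this proves \eqref{rstar}.
\end{proof}

\section{Estimates for $\phi$, $p$ and $s$}\label{secps}

We work at times when $\vartheta=1$, and write
\begin{gather*}
\phi=u+N^{-1/2}\eta,\qquad s=s_*+\tilde s,\\
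q=|\eta|+p^\sharp+s^\sharp,\qquad G=\sqrt N|u|+q.
\end{gather*}
By \eqref{ga} and \eqref{rstar},
\begin{equation}\label{msplit}
\begin{split}
&m=m_*+V\Xi,\qquad\Xi=\tilde s+\Xi_1,\\
&\Xi_1=r_*+\sqrt N(u\otimes\eta+\eta\otimes u)+\eta\otimes\eta+s\circ p^T.
\end{split}
\end{equation}
The right side of \eqref{hartree} is $m_*\circ\bar u$. Hence \eqref{eqphi} and \eqref{eqs} become
\begin{align}
\S\eta&=J[\gamma]\circ(\sqrt N\phi)+m_*\circ\bar\eta+(V\Xi)\circ(\sqrt N\bar\phi),\qquad\eta(0)=0,\label{eqeta}\\
(\S-V)\tilde s&=V\Xi_1+\mathcal R.\label{eqst}
\end{align}

\begin{proposition}\label{mainNL}
\emph{(a)} Assume the hypotheses of Theorem \ref{upper}, and take $\vartheta\equiv1$. On the whole time axis, $\|W\|_{L^1\op}\lesssim1$ and
\begin{equation*}
\|q\|_Z+\|\Xi\|_V+\|\S\eta\|_{L^1L^2}+\|\S_\pm p\|_{L^1L^2}+\|\mathcal R\|_{L^1L^2}\lesssim M^{1/2}.
\end{equation*}
Moreover $s=s_*+s_1+s_2$, where
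\begin{equation}\label{s12}
\|s_1(0)\|_{L^2}+\|\S s_1\|_{L^1L^2}\lesssim M^{1/2},\qquad\|s_2\|_{L^\infty L^2}\lesssim\eps^{1/2}M^{1/2}.
\end{equation}

\emph{(b)} Assume the hypotheses of Theorem \ref{lower}, with $T$ small and $N\ge N_T$, and take $\vartheta=\vartheta_0(t/T)$. On $[0,T]$,
\begin{equation*}
\|q\|_Z+\|\tilde s\|_S+\|\Xi\|_V+[G]_V+\|W\|_{L^1\op}+\|m_*\|_{L^1\op}\lesssim T^{1/4}.
\end{equation*}
\end{proposition}

\begin{proof}
On a bounded interval with initial point $t_0$, put
\begin{equation*}
Y=\|\eta\|_Z+\|p\|_Z+\|\tilde s\|_S+\|s_*\|_Z,\qquad\lambda=\|u\|_{L^2L^\infty}+\eps^{1/2}Y.
\end{equation*}
For fixed $N$ all forcing terms are continuous in $L^2$. So $Y$ is finite and depends continuously on the interval. Suppose $\lambda\le1$. By \eqref{bracket}, $[G]_V\lesssim\lambda$. We have the pointwise bounds
\begin{gather*}
|\gamma|\le q\otimes q,\qquad|N\phi\otimes\bar\phi+\gamma|\le G\otimes G,\\
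|\Xi_1-r_*|\le G\otimes q+q\otimes G.
\end{gather*}
Also $\|m_*(t)\|_\op\lesssim\|u(t)\|_{L^\infty}^2$. Lemma \ref{prod}, \eqref{holder} and \eqref{rstar} therefore give
\begin{equation}\label{nl}
\begin{split}
&\|W\|_{L^1\op}+\|m_*\|_{L^1\op}\lesssim\lambda^2,\qquad\|J[\gamma]\circ(\sqrt N\phi)\|_{L^1L^2}\lesssim\lambda^2Y,\\
&\|\Xi_1\|_V\lesssim N^{-1/2}+\lambda Y,\qquad\|\Xi\|_V\lesssim N^{-1/2}+Y,\\
&\|(V\Xi)\circ F\|_{L^1L^2}\lesssim\lambda(N^{-1/2}+Y)\qquad\text{for }F=\sqrt N\bar\phi,\ \bar p,\ \bar s.
\end{split}
\end{equation}
It follows that $\S\eta$, $\S_\pm p$ and $\mathcal R$ are $O(\lambda(N^{-1/2}+Y))$ in $L^1L^2$. Apply Lemma \ref{strich} to \eqref{eqeta} and \eqref{eqp}, and Lemma \ref{strichV} to \eqref{eqst}. For some $C_1\ge1$ we get
\begin{equation*}
Y\le C_1(Y_0+\lambda Y),\qquad Y_0:=\|(\eta,p,\tilde s)(t_0)\|_{L^2}+\|s_*\|_{Z(\R)}+N^{-1/2}.
\end{equation*}
By continuity, $Y\le2C_1Y_0$ on every interval for which $\|u\|_{L^2L^\infty}\le(4C_1)^{-1}$ and $\eps^{1/2}Y_0<(8C_1^2)^{-1}$.

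In case (a), \eqref{u1} lets us divide each half line into a bounded number of intervals satisfying the first condition. At time zero $Y_0\lesssim M^{1/2}$, and $\eps M\to0$. By induction, the second condition holds on each interval and $Y\lesssim M^{1/2}$. Summing \eqref{nl} over the intervals gives the stated bounds. For \eqref{s12}, define $s_1,s_2$ by $\S s_1=\mathcal R$, $s_1(0)=\tilde s(0)$ and $\S s_2=V\Xi$, $s_2(0)=0$. Then use \eqref{str1} and \eqref{holder}.

In case (b), the $L^4L^\infty$ bound gives $\|u\|_{L^2([0,T])L^\infty}\lesssim T^{1/4}$. Also $Y_0\lesssim T^{1/4}$, by Lemma \ref{sstar}. So one interval suffices, $Y+\lambda\lesssim T^{1/4}$, and \eqref{nl} gives the rest.
\end{proof}

The norm $\|G(t)\|_{L^3}$ need not be square integrable in time. The following substitute will be used to handle large times.

\begin{lemma}\label{weighted}
Assume the hypotheses of Theorem \ref{upper}, and let $\kappa\in\{\frac14,\frac34,\frac54\}$. Suppose that $0\le\nu(t)\le A$, and that $\int_I\nu\le A|I|^\kappa$ for all bounded intervals with $|I|\ge1$. Then, for all such intervals,
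\begin{equation*}
\int_I\|G(t)\|_{L^3}^2\,\nu(t)dt\lesssim NA|I|^{\kappa'},\qquad\kappa'=\max\{\kappa-\tfrac12,0\}.
\end{equation*}
\end{lemma}

\begin{proof}
In three dimensions $e^{it\Delta}$ maps $L^{3/2}$ to $L^3$ with norm $O(|t|^{-1/2})$. The $TT^*$ argument and Schur's test for the measure $\nu\,dt$ give
\begin{align*}
\int_I\|e^{it\Delta}F_0\|_{L^3}^2\nu\,dt&\lesssim\|F_0\|_{L^2}^2\sup_{t\in I}\int_I\frac{\nu(t')}{|t-t'|^{1/2}}dt'\lesssim A|I|^{\kappa'}\|F_0\|_{L^2}^2.
\end{align*}
By Minkowski's inequality this extends to $L^2$ valued functions, and to solutions with forcing terms in $L^1L^2$. Since $M\lesssim N$, this takes care of $\sqrt Nu$, $\eta$ and $p$. It also takes care of the part of $s$ coming from $\mathcal R$ and from the data at the left endpoint of $I$.

By \eqref{eqs}, the remaining part of $s$ is $-i\sum_{2^j\le|I|}F_j$, where $j\in\mathbb Z$ and
\begin{equation*}
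F_j(t)=\int_{2^j\le t-t'<2^{j+1}}e^{i(t-t')\Delta}(1_Im)(t')dt'.
\end{equation*}
Let $a(t)$ be the sum of the norms of $m(t)$ in $L^1_{x-y}L^2$ and in $L^{6/5}_{x-y}L^2$. We have $\int a^2\lesssim N$, by \eqref{msplit}, H\"older's inequality and $\|w\|_{L^{6/5}}\lesssim N^{\beta/2}$. Put $a_j(t)^2=\int_{t-2^{j+1}}^ta^2$. By \eqref{str1} and \eqref{disp},
\begin{equation*}
\|F_j^\sharp(t)\|_{L^2}\lesssim a_j(t),\qquad\|F_j^\sharp(t)\|_{L^\infty}\lesssim2^{-j}a_j(t).
\end{equation*}
Hence $\|F_j^\sharp(t)\|_{L^3}\lesssim2^{-j/3}a_j(t)$. By Fubini's theorem, $\int a_j^2\nu$ is $O(NA2^j)$ for $j<0$ and $O(NA2^{j\kappa})$ for $j\ge0$. So the norm of $\sum F_j^\sharp$ in $L^2(I,\nu\,dt)L^3$ is at most
\begin{equation*}
C(NA)^{1/2}\Big(\sum_{j<0}2^{j/6}+\sum_{1\le2^j\le|I|}2^{j(\kappa/2-1/3)}\Big)\lesssim(NA|I|^{\kappa'})^{1/2}.\qedhere
\end{equation*}
\end{proof}

\section{The reduced Hamiltonian}

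We repeat, for our choice of $\M$, the Wick ordering computation of \cite{GM3}. Conjugation by $\M$ replaces $a_x$ by $\sqrt N\phi(x)+b_x$. Let $\Nor$ denote normal ordering with respect to $a,a^*$. The contractions are
\begin{equation*}
\langle\Omega,b_y^*b_x\Omega\rangle=\gamma(x,y),\qquad\langle\Omega,b_xb_y\Omega\rangle=\alpha(x,y).
\end{equation*}
Apply Wick's theorem to the cubic and quartic terms of $H_{red}=\M^*H\M-i\M^*\partial_t\M$, and consider the terms of lower degree.

In the linear part, the coefficient of $\sqrt Nb_x^*$ is
\begin{equation*}
-i\partial_t\phi-\Delta\phi+(v_N*|\phi|^2)\phi+J[\gamma]\circ\phi+(V\alpha)\circ\bar\phi,
\end{equation*}
where the last two terms come from contractions of the cubic term. This vanishes by \eqref{eqphi}. In the quadratic part, contractions of the quartic term add $J[\gamma]$ to $-\Delta+J[N\phi\otimes\bar\phi]$, and add $V\alpha$ to $NV\phi\otimes\phi$. The result is $\T^*H_2\T$ plus a scalar. By \eqref{eqT}, $-i\T^*\partial_t\T=d\Gamma(h)-\T^*H_2\T$. Thus
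\begin{equation*}
H_{red}=X_0(t)+d\Gamma(h)+\P,
\end{equation*}
where $X_0$ is a real scalar and
\begin{equation}\label{defP}
\begin{split}
\P={}&\sqrt N\int V(x-y)\Nor\big(\phi(y)b_x^*b_y^*b_x+\bar\phi(y)b_x^*b_yb_x\big)dxdy\\
&+\frac12\int V(x-y)\Nor\big(b_x^*b_y^*b_yb_x\big)dxdy.
\end{split}
\end{equation}
The operator $\P$ is symmetric and changes the number of particles by at most four. For fixed $N$, the operator $\Pi_n\P$ is bounded.

Let $\Psi_0=\Pi_{n_0}\Psi_0$ be a unit vector. Then
\begin{equation*}
\Psi(t)=e^{i\int_0^tX_0}\M(t)^*e^{-itH}\M(0)\Psi_0
\end{equation*}
has norm one and satisfies
\begin{equation}\label{red}
i\partial_t\Psi=\big(d\Gamma(h)+\P\big)\Psi,\qquad\Psi(0)=\Psi_0.
\end{equation}
No regularity is needed for this calculation. In the interaction picture with respect to $d\Gamma(-\Delta)$, the functions $\phi,p,s$ are $C^1$ in $L^2$. All the unitary operators involved preserve $\bigcap_jD(\N^j)$, and in that picture they are differentiable there, with generators bounded by a multiple of $(\N+1)^2$.

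\section{Estimates for the error term}\label{secerror}

In this section and the next we assume the hypotheses of Theorem \ref{upper}. Then $\rho\lesssim N^{-\epsilon_0}$ for some $\epsilon_0=\epsilon_0(\beta,\mu)>0$.

Let $\G F$ be the solution of $(i\partial_t-d\Gamma(h))\G F=F$ with zero data at $t=0$. Define $\G_0F$ in the same way, with $-\Delta$ in place of $h$. Then $\G F=\G_0F+\G\,d\Gamma(W)\G_0F$. Since $\U_h$ is unitary and $\|W\|_{L^1\op}\lesssim1$, on any fixed number of slots we have
\begin{equation}\label{GG0}
\|\G F\|_{L^\infty\F}\lesssim\|\G_0F\|_{L^\infty\F}.
\end{equation}
The term containing $W$ is therefore controlled in $L^1L^2$. Hence \eqref{str1} also holds with $\S$ replaced by $i\partial_t-d\Gamma(h)$, on any interval and with any initial time.

The most singular part of $\P$ is $\P_1+\P_1^*$, where
\begin{equation*}
\P_1=\sqrt N\int V(x-y)u(y)a_x^*a_y^*b_x\,dxdy.
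\end{equation*}
We put $\P_2=\P-\P_1-\P_1^*$. The following two propositions are proved in Section \ref{secP}.

\begin{proposition}\label{Pest}
For any time interval and any $\F$ valued function $\Psi$,
\begin{align}
\|\Pi_n\P\Psi\|_{S'}&\lesssim\rho^{1/2}\|\Pi_{n+4}\Psi\|_S,\label{P1}\\
\|\Pi_n\P_2\Psi\|_{S'}&\lesssim\rho\,\|\Pi_{n+4}\Psi\|_S,\label{P2}\\
\|\Pi_n\P(1-\Pi_n)\Psi\|^2_{S'}&\lesssim M\|\Psi\|^2_{L^\infty\F}+\int\|G\|_{L^3}^2\,\nu_{n+4}\,dt,\label{P3}
\end{align}
where $\nu_n(t)=\int|V(x-y)|\,\|a_xa_y\Pi_n\Psi(t)\|_\F^2\,dxdy$.
\end{proposition}

\begin{proposition}\label{P1est}
If $\Psi_0=\Pi_n\Psi_0$ is a unit vector, then
\begin{equation*}
\|\G(\P_1+\P_1^*)\U_h\Psi_0\|_{L^\infty\F}\lesssim M^{1/2}(N^{-1/2}+\eps).
\end{equation*}
\end{proposition}

\begin{proof}[Proof of Theorems \ref{upper} and \ref{upperop}]
Let $\Psi$ be as in \eqref{red}, and put $\E=\Psi-\U_h\Psi_0$. We have $\M\U_h=e^{-\sqrt N\A(\phi)}\U_2e^{-\B(k_0)}$. So Theorem \ref{upperop}, with $\chi=-\int_0^tX_0$, amounts to the bound $\|\E\|_{L^\infty\F}\lesssim\rho$. Theorem \ref{upper} is the case $\Psi_0=\Omega$, by Proposition \ref{exist}. The argument below uses only finitely many values of $n$, determined by $n_0$ and $\epsilon_0$.

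\emph{Step 1: a global bound with a loss.} Let $I$ be a bounded interval, so that $\|\Pi_n\Psi\|_{S(I)}$ is finite. Apply the Strichartz estimate to $\Pi_n\Psi$. The forcing term $\Pi_n\P\Pi_n\Psi$ can be absorbed by \eqref{P1}. From \eqref{P3} and \eqref{holder} we get
\begin{equation}\label{rec}
\int_I\nu_n\lesssim\|\Pi_n\Psi\|^2_{S(I)}\lesssim N+\int_I\|G\|_{L^3}^2\,\nu_{n+4}.
\end{equation}
For each $n$ we have $\nu_n\lesssim\|V\|_{L^\infty}\lesssim N^2$. In particular $\int_I\nu_{n+12}\lesssim N^2|I|^{5/4}$ for all $|I|\ge1$. Three applications of Lemma \ref{weighted} and \eqref{rec} give in turn
\begin{equation*}
\int_I\nu_{n+8}\lesssim N^3|I|^{3/4},\qquad\int_I\nu_{n+4}\lesssim N^4|I|^{1/4},\qquad\|\Pi_n\Psi\|_{S(I)}^2\lesssim N^5.
\end{equation*}
The last bound does not depend on $I$, so it holds on $\R$.

\emph{Step 2: removing the loss.} From now on all norms are taken over $\R$. In each slot $\E=\G\P\Psi$, so \eqref{P1} gives
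\begin{equation*}
\|\Pi_n\Psi\|_S\lesssim1+\rho^{1/2}\|\Pi_{n+4}\Psi\|_S.
\end{equation*}
Iterate this $j$ times, where $j\epsilon_0\ge5$, and use Step 1. We obtain $\|\Pi_n\Psi\|_S\lesssim1+\rho^{j/2}N^{5/2}\lesssim1$.

Let $\E_1=\G\P\U_h\Psi_0$ be the first iterate, so that $\E-\E_1=\G\P\E$. Two more applications of \eqref{P1} give
\begin{equation}\label{EE1}
\|\Pi_n\E\|_S\lesssim\rho^{1/2},\qquad\|\Pi_n(\E-\E_1)\|_S\lesssim\rho.
\end{equation}
By \eqref{P2} and Proposition \ref{P1est}, $\|\E_1\|_{L^\infty\F}\lesssim\rho$. Hence $\|\Pi_n\E\|_{L^\infty\F}\lesssim\rho$.

\emph{Step 3: the higher slots.} Take $n=n_0+4$, so that $\U_h\Psi_0$, $\P\U_h\Psi_0$ and $\E_1$ lie in the range of $\Pi_n$. Put $\Pi'=\Pi_{n+4}-\Pi_n$. Since $\|\Psi(t)\|_\F=1$,
\begin{align*}
\|(1-\Pi_n)\E(t)\|_\F^2&=1-\|\Pi_n\Psi(t)\|_\F^2=-2\Im\int_0^t\langle\Pi_n\Psi,\P\Pi'\Psi\rangle dt'\\
&=-2\Im\int_0^t\big\langle\Pi_n\E,\P\Pi'(\E-\E_1)\big\rangle dt'.
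\end{align*}
By \eqref{P1} and \eqref{EE1}, this is $O(\rho^{1/2}\cdot\rho^{1/2}\cdot\rho)=O(\rho^2)$.
\end{proof}

\section{Estimates for $\P$ on the first $n$ slots of Fock space}\label{secP}

\begin{proof}[Proof of Proposition \ref{Pest}]
By duality it suffices to estimate $\int|\langle\Phi,\P\Psi\rangle|dt$, where $\Phi=\Pi_n\Phi\in S$ and $\Psi=\Pi_{n+4}\Psi$. Insert \eqref{bx} and $\sqrt N\phi=\sqrt Nu+\eta$ in \eqref{defP}, and expand.

Each monomial has two left factors, one at $x$ and one at $y$, which come from $b^*$ or $\sqrt N\bar\phi$. It also has two right factors, one at $x$ and one at $y$, which come from $b$ or $\sqrt N\phi$. A factor at the point $x$ is of one of three kinds:
\begin{itemize}
\item \emph{bare}: $a_x^*$ for a left factor, $a_x$ for a right factor;
\item \emph{soft}: $\eta(x)$, $\int p(x,x')a_{x'}dx'$, $\int s(x,x')a^*_{x'}dx'$, or the adjoint of one of these;
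\item \emph{large}: $\sqrt Nu(x)$ or its conjugate.
\end{itemize}
A monomial has at most one large factor. On a fixed number of slots, a soft factor has norm $O(q(x))$. In a normal ordered product the bare factors can be placed in the outermost positions, where they act directly on $\Phi$ and $\Psi$.

Put $\Psi^\flat(x)=\|a_x\Psi\|_\F+q(x)\|\Psi\|_\F$, and define
\begin{align*}
R_1\Psi&=\|a_xa_y\Psi\|_\F&&\text{(two bare factors)},\\
R_2\Psi&=q\otimes\Psi^\flat+\Psi^\flat\otimes q&&\text{(a soft factor, no large one)},\\
R_3\Psi&=\sqrt N\big(|u|\otimes\Psi^\flat+\Psi^\flat\otimes|u|\big)&&\text{(a large factor)}.
\end{align*}
We say that a monomial has type $(i,j)$ if its left factors are as in line $i$ and its right factors are as in line $j$. Its contribution is then at most a constant times
\begin{equation}\label{type}
\int|V(x-y)|\,R_i\Phi\,R_j\Psi\,dxdydt.
\end{equation}
Type $(3,3)$ does not occur. The monomials of type $(1,3)$ add up to $\P_1$, and those of type $(3,1)$ add up to $\P_1^*$.

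By Proposition \ref{mainNL}(a),
\begin{equation*}
\|\Psi^\flat\|_{L^\infty L^2}\lesssim M^{1/2}\|\Psi\|_{L^\infty\F},\qquad\|\Psi^\flat\|_{L^2L^6}\lesssim M^{1/2}\|\Psi\|_S.
\end{equation*}
So \eqref{holder}, \eqref{bracket} and Lemma \ref{prod} give
\begin{equation}\label{Rj}
\begin{gathered}
\|R_1\Psi\|_V\lesssim\eps^{1/2}\|\Psi\|_S,\qquad\|R_2\Psi\|_V\lesssim\eps^{1/2}M\|\Psi\|_{L^\infty\F},\\
\|R_3\Psi\|_V\lesssim M^{1/2}\|\Psi\|_{L^\infty\F}.
\end{gathered}
\end{equation}
Suppose $\|\Phi\|_S=\|\Psi\|_S=1$. By Cauchy--Schwarz, \eqref{type} is $O(\eps M^2)$ if $i,j\le2$. It is $O(\eps^{1/2}M^{1/2})$ for types $(1,3)$ and $(3,1)$. For types $(2,3)$ and $(3,2)$ we fix $x-y$ and use H\"older's inequality. This bounds \eqref{type} by
\begin{equation*}
C\sqrt N\|V\|_{L^1}\|q\|_{L^\infty L^2}\|u\|_{L^\infty L^6}\|\Phi^\flat\|_{L^2L^6}\|\Psi^\flat\|_{L^2L^6}\lesssim N^{-1/2}M^{3/2}.
\end{equation*}
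Since $\eps M\le\rho\le1$, we have proved \eqref{P1} and \eqref{P2}.

A monomial with two bare left factors cannot lower the number of particles. So only $i\ge2$ occurs in \eqref{P3}, where we use \eqref{type} with $\Psi$ replaced by $(\Pi_{n+4}-\Pi_n)\Psi$. If also $j\ge2$, then \eqref{Rj} and $\eps^{1/2}M\le1$ bound \eqref{type} by $CM^{1/2}\|\Phi\|_S\|\Psi\|_{L^\infty\F}$. If $j=1$, we use the fixed time estimate
\begin{equation*}
\big\||V|^{1/2}R_i\Phi\big\|_{L^2(dxdy)}\lesssim N^{-1/2}\|G\|_{L^3}\|\Phi^\flat\|_{L^6}.
\end{equation*}
It bounds \eqref{type} by $C(M/N)^{1/2}\|\Phi\|_S\big(\int\|G\|_{L^3}^2\nu_{n+4}\big)^{1/2}$. This proves \eqref{P3}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P1est}]
We have $\G\P_1\U_h\Psi_0=-i\U_h\mathcal K\Psi_0$, where $\mathcal K(t)=\int_0^t\U_h^*\P_1\U_h\,dt'$. The same formula holds for $\P_1^*$, with $\mathcal K^*$ in place of $\mathcal K$. Since $\P_1^*$ lowers the number of particles, $\mathcal K^*\Pi_n=(\Pi_n\mathcal K\Pi_n)^*$. It is therefore enough to treat $\P_1$. By \eqref{GG0} we may replace $\G$ by $\G_0$.

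Each slot $\psi$ of $\U_h\Psi_0$ satisfies $\|\psi(0)\|_{L^2}+\|\S\psi\|_{L^1L^2}\lesssim1$. Up to constants and symmetrization, the slots of $\P_1\U_h\Psi_0$ are sums of terms
\begin{equation}\label{forcing}
N^{-1/2}v_N(x_1-x_2)u(x_2)F(x_1,\mathbf y),
\end{equation}
where $F$ is one of
\begin{equation*}
\psi,\qquad p\circ\psi,\qquad s_1\otimes\psi,\qquad s_2\otimes\psi,\qquad s_*\otimes\psi.
\end{equation*}
Here $p$ acts on the first variable of $\psi$, and $x_1$ is the first variable of $s_1,s_2,s_*$.

In the first three cases $\|F(0)\|_{L^2}+\|\S F\|_{L^1L^2}\lesssim M^{1/2}$. This follows from Proposition \ref{mainNL}(a) and the identity $\S(p\circ\psi)=(\S_\pm p)\circ\psi+p\circ\S\psi$. By \eqref{tr2} and \eqref{u1}, these terms contribute $O(N^{-1/2}M^{1/2})$.

In the fourth case, \eqref{holder}, Lemma \ref{prod} and \eqref{s12} bound the $S'$ norm of \eqref{forcing} by
\begin{equation*}
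C\eps^{1/2}[\sqrt Nu]_V\|s_2\|_{L^\infty L^2}\lesssim\eps M^{1/2}.
\end{equation*}

In the last case, write $\psi$ as a superposition of free waves, possibly cut off to half lines in time. For such a wave, with data $\psi_0$, the integral to be estimated is $N^{-1/2}\I(u,s_*)\otimes\psi_0$, for some interval $I$. Let $F_z=u(t,x-z)s_*(t,x,y)$. By \eqref{u2} with $r=\frac12$ and Lemma \ref{sstar},
\begin{align*}
\|F_z\|_{L^2}&\le\|u\|_{L^\infty L^3}\|s_*\|_Z\lesssim1,\\
\|d_\tau F_z\|_{L^2}&\le\|d_\tau u\|_{L^\infty L^3}\|s_*\|_Z+\|u\|_{L^\infty L^3}\|d_\tau s_*\|_Z\lesssim|\tau|^{\sigma/2-1/4}.
\end{align*}
Since $\frac\sigma2-\frac14>\frac14$, the functions $F_z$ are bounded in $H^{1/4}_tL^2$. By \eqref{tr1}, this term contributes $O(N^{-1/2})$.
\end{proof}

\section{The lower bound}\label{seclower}

The statistics of $\N$ in the state $\psi_{appr}$ are governed by the function
\begin{equation*}
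D=\gamma\circ\phi+\alpha\circ\bar\phi.
\end{equation*}

\begin{lemma}\label{stat}
Suppose that $\|\phi\|_{L^2}$ and $\|\sh(k)\|_{L^2}$ are $O(1)$, and let $\omega=e^{i\theta}-1$ with $\theta=N^{-1/2}$. Then
\begin{multline*}
\langle\psi_{appr},e^{i\theta\N}\psi_{appr}\rangle=\exp\Big(\omega\big(N\|\phi\|_{L^2}^2+\tr\gamma\big)\\
+N\omega^2\Re\langle\phi,D\rangle+N\omega^3\|D\|_{L^2}^2+O(N^{-1})\Big).
\end{multline*}
\end{lemma}

\begin{proof}
Choose an orthonormal basis such that $k=\sum r_je_j\otimes e_j$ with $r_j\ge0$ (Takagi's factorization). The state is a product over the modes $e_j$. Put
\begin{equation*}
\nu_{j,\pm}=\sinh^2r_j\pm\sinh r_j\cosh r_j,\qquad x_{j,+}+ix_{j,-}=\sqrt N\langle e_j,\phi\rangle.
\end{equation*}
In one mode, $(1+\omega)^{a^*a}=\sum_l\omega^l(a^*)^la^l/l!$. By Wick's theorem, the expectation of $(a^*)^la^l$ is a polynomial in $x_\pm,\nu_\pm$. For positive $\nu_\pm$, the same polynomial gives the $l$-th moment of $Z_+^2+Z_-^2$, where $Z_\pm$ are independent Gaussians with means $x_\pm$ and variances $\nu_\pm/2$. The Gaussian integral identifies the generating function of these polynomials. Multiplying over the modes, we find for small $\omega$
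\begin{equation*}
\langle\psi_{appr},(1+\omega)^\N\psi_{appr}\rangle=\prod_{j,\pm}(1-\omega\nu_{j,\pm})^{-1/2}\exp\Big(\frac{\omega x_{j,\pm}^2}{1-\omega\nu_{j,\pm}}\Big).
\end{equation*}
Summing over $j$ and $\pm$, we have
\begin{equation*}
\sum x^2=N\|\phi\|_{L^2}^2,\qquad\sum\nu x^2=N\Re\langle\phi,D\rangle,\qquad\sum\nu^2x^2=N\|D\|_{L^2}^2.
\end{equation*}
Also $\frac12\sum_j(\nu_{j,+}+\nu_{j,-})=\tr\gamma$ and $\sum\nu^2\lesssim1$. Expanding the logarithm of the product gives the lemma, with remainder $O(|\omega|^2+N|\omega|^4)$.
\end{proof}

\begin{lemma}\label{eqD}
Let $E=(V\alpha)\circ\bar\phi$. Solutions of \eqref{HFB} satisfy
\begin{align}
&\S D=m\circ\bar\phi+W\circ D+m\circ\bar D+2\gamma\circ E-2\alpha\circ\bar E,\label{D1}\\
&\frac d{dt}\Big(\Re\langle\phi,D\rangle+\frac{\tr\gamma}{2N}\Big)=-4\Im\langle E,D\rangle.\label{D2}
\end{align}
\end{lemma}

\begin{proof}
All functions are $C^1$ in the interaction picture, so the following calculations are legitimate. We have $m\circ\bar\phi=(v_N*|\phi|^2)\phi+E$ and $J[N\phi\otimes\bar\phi]\circ\phi=2(v_N*|\phi|^2)\phi$. Thus \eqref{eqphi} can be written as
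\begin{equation}\label{phi2}
i\partial_t\phi-h\circ\phi+m\circ\bar\phi=2E.
\end{equation}
By \eqref{eqgamma} and \eqref{eqalpha},
\begin{align*}
i\partial_tD={}&h\circ D+m\circ\bar D+m\circ\bar\phi+\gamma\circ\big(i\partial_t\phi-h\circ\phi+m\circ\bar\phi\big)\\
&-\alpha\circ\overline{\big(i\partial_t\phi-h\circ\phi+m\circ\bar\phi\big)},
\end{align*}
which is \eqref{D1}. Next,
\begin{equation*}
\frac d{dt}\Re\langle\phi,D\rangle=\Im\langle\phi,i\partial_tD\rangle-\Im\langle i\partial_t\phi,D\rangle.
\end{equation*}
Insert \eqref{D1} and \eqref{phi2}. The terms containing $h$ cancel, and $\langle\phi,m\circ\bar D\rangle+\langle m\circ\bar\phi,D\rangle$ is real. What remains is
\begin{equation*}
\Im\langle\phi,m\circ\bar\phi\rangle+2\Im\langle\phi,\gamma\circ E-\alpha\circ\bar E\rangle-2\Im\langle E,D\rangle.
\end{equation*}
By \eqref{mass}, the first term equals $\Im\langle\phi,E\rangle=-\frac1{2N}\frac d{dt}\tr\gamma$. The second equals $-2\Im\langle E,D\rangle$, because $\gamma^*=\gamma$ and $\alpha^T=\alpha$.
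\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
We work on $[0,T]$ and use Proposition \ref{mainNL}(b). In this proof $o(T^j)$ denotes a quantity bounded by $T^jr(T)$ for all $N\ge N_T$ and all admissible $k_0$, where $r(T)\to0$ as $T\to0$. We enlarge $N_T$ when necessary. Put
\begin{equation*}
F_0=|\phi_0|^2\phi_0\in L^2\setminus\{0\},\qquad g'_N=\int v-g_N.
\end{equation*}

\emph{Step 1: the forcing terms.} By \eqref{ga} and \eqref{rstar},
\begin{equation*}
V\alpha=(w-v_N)(x-y)\,u\otimes u+V(r_*+\tilde s+s\circ p^T).
\end{equation*}
We have $\|r_*+\tilde s+s\circ p^T\|_V\lesssim\eps^{1/2}$ and $[\phi]_V\lesssim N^{-1/2}$. Also $|w-v_N|\lesssim\eps|v_N|$ and $\|\phi-u\|_{L^\infty L^2}\lesssim N^{-1/2}$. Lemma \ref{prod} gives
\begin{equation*}
\big\|E-\big((w-v_N)*|u|^2\big)u\big\|_{L^1L^2}\lesssim\eps^{1/2}N^{-1/2}=\eps N^{-\beta/2}.
\end{equation*}
In the same way, \eqref{msplit} gives $\|m\circ\bar\phi-(w*|u|^2)u\|_{L^1L^2}\lesssim N^{-1/2}$. By \eqref{u2} with $r=1$ and Sobolev's inequality,
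\begin{equation*}
\|u(t,\cdot-z)-\phi_0\|_{L^6}\lesssim(|t|^{1/2}+|z|)^{\sigma-1}.
\end{equation*}
Since $\beta>0$, we conclude that
\begin{equation}\label{Em}
\|E+g'_NF_0\|_{L^1L^2}=\eps\,o(T),\qquad\|m\circ\bar\phi-g_NF_0\|_{L^1L^2}=o(T).
\end{equation}

\emph{Step 2: the function $D$.} By \eqref{msplit}, \eqref{bracket} and Lemma \ref{prod},
\begin{equation*}
\|W\circ D+m\circ\bar D\|_{L^1L^2}\lesssim T^{1/4}\|D\|_Z.
\end{equation*}
The kernels $\gamma,\alpha$ are $O(T^{1/4})$ in $L^\infty L^2$, so the last two terms of \eqref{D1} are $O(T^{5/4})$ in $L^1L^2$. Also $\|D(0)\|_{L^2}\lesssim T^2$. For small $T$, \eqref{str1} gives $\|D\|_Z\lesssim T$. Duhamel's formula, \eqref{Em} and the continuity of $e^{it\Delta}F_0$ in $L^2$ now give
\begin{equation}\label{Dasym}
\sup_{0\le t\le T}\|D(t)+itg_NF_0\|_{L^2}=o(T).
\end{equation}
Let $A$ and $B$ be the increments of $\Re\langle\phi,D\rangle$ and $\|D\|_{L^2}^2$ between times $0$ and $T$. By \eqref{D2}, \eqref{Em} and \eqref{Dasym},
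\begin{align*}
A&=-2g_Ng'_N\|F_0\|_{L^2}^2T^2+\eps\,o(T^2)+O(N^{-1}),\\
B&=g_N^2\|F_0\|_{L^2}^2T^2+o(T^2).
\end{align*}
Recall \eqref{gap}, and note that $N^{-1}=\eps N^{-\beta}$. For small $T$ and $N\ge N_T$ we obtain
\begin{equation}\label{AB}
|A|\sim\eps T^2,\qquad B\sim T^2.
\end{equation}

\emph{Step 3: comparison with the exact evolution.} Let $\theta=N^{-1/2}$ and $\Theta(t)=\langle\psi_{appr}(t),e^{i\theta\N}\psi_{appr}(t)\rangle$. Since $H$ commutes with $\N$, the corresponding expectation in $\psi_{exact}(T)$ equals $\Theta(0)$. Hence, for every $\chi$,
\begin{equation*}
|\Theta(T)-\Theta(0)|\le2\|\psi_{exact}(T)-e^{i\chi}\psi_{appr}(T)\|_\F.
\end{equation*}
In Lemma \ref{stat} we have $\Re\omega=O(N^{-1})$ and
\begin{equation*}
N\omega^2=-1-iN^{-1/2}+O(N^{-1}),\qquad N\omega^3=-iN^{-1/2}+O(N^{-1}).
\end{equation*}
Thus $|\Theta(0)|\gtrsim1$. Since $N\|\phi\|_{L^2}^2+\tr\gamma$ is conserved,
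\begin{equation*}
\frac{\Theta(T)}{\Theta(0)}=\exp\Big(-A-iN^{-1/2}(A+B)+O(N^{-1})\Big).
\end{equation*}
The exponent is small, and $A,B$ are real. Therefore
\begin{equation*}
|\Theta(T)-\Theta(0)|\ge c\big(|A|+N^{-1/2}B\big)-CN^{-1}.
\end{equation*}
By \eqref{AB}, the right side is at least $c'T^2(\eps+N^{-1/2})$ for $N\ge N_T$.
\end{proof}

\end{document}
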